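\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HQ}{\mathscr{H}^{\mathcal{Q}-1}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Large nodal sets of eigenfunctions of analytic sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact real-analytic Riemannian manifold, the nodal set of an eigenfunction with eigenvalue $\lambda$ has measure at most $C\sqrt\lambda$. For sub-Laplacians of step $r$, the natural candidate to replace $\sqrt\lambda$ is $\lambda^{r/2}$. We show that this bound is false for every $r\geq2$, even for left-invariant sub-Laplacians on compact quotients of Lie groups: up to logarithms, the nodal measure can reach $\lambda^{\frac r2(1+\frac12+\dots+\frac1r)}$. We prove a matching upper bound, on every compact analytic equiregular manifold, for the part of the nodal set where the horizontal gradient is at least $\exp(-\lambda^{r/2})$. On compact quotients of Carnot groups, the bound $\lambda^{r/2}$ holds in step $2$ and can fail in every higher step. Finally, we construct a harmonic function on a Carnot group whose nodal set has infinite measure in a compact set.
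\end{abstract}

\section{Introduction and main results}

\subsection{Nodal sets and Yau's conjecture}
Let $\varphi$ be an eigenfunction of the Laplace-Beltrami operator on a closed manifold, with eigenvalue $\lambda$. Yau conjectured that the hypersurface measure of its nodal set $Z_\varphi=\{\varphi=0\}$ is comparable to $\sqrt\lambda$. Donnelly and Fefferman \cite{DF} proved this for real-analytic metrics. For smooth metrics, Logunov \cite{Log} proved the lower bound and a polynomial upper bound. According to the recent preprints \cite{OAI}, the sharp upper bound holds on smooth surfaces but can fail in higher dimensions. Intermediate regularity classes are treated in \cite{Hez,Li}.

Eswarathasan and Letrouit \cite{EL} began the study of nodal sets for sub-Laplacians; see \cite{FH,SS} for later work on the number of nodal domains. Here we ask what becomes of the Donnelly-Fefferman upper bound for these operators.

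\subsection{Sub-Laplacians}
Let $M$ be a closed connected manifold of dimension $N$, with a smooth volume $\mu$ and smooth vector fields $X_1,\dots,X_m$. We assume that their brackets of length at most $r$ span $TM$, and we call the least such $r$ the \textit{step}. We set
$$
\Delta=-\sum_{\nu=1}^mX_\nu^*X_\nu,\qquad |\nabla f|^2=\sum_{\nu=1}^m(X_\nu f)^2 .
$$
The sub-Laplacian $\Delta$ is hypoelliptic \cite{Hor} and has discrete spectrum. Eigenfunctions $-\Delta\varphi=\lambda\varphi$ are always real, and they are called normalized if $\|\varphi\|_{L^2}=1$. We say that $\Delta$ is \textit{analytic} if $M$, $\mu$ and the $X_\nu$ are real-analytic.

We always assume that the structure is \textit{equiregular}: for each $j$, the brackets of length at most $j$ span a space whose dimension $n_j$ does not depend on the point. Let $n_0=0$ and $\Q=\sum_jj(n_j-n_{j-1})$. By the uniform ball-box theorem \cite{Jean}, the balls of the sub-Riemannian (sR) distance satisfy
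\begin{equation}\label{e:vol}
c\rho^{\Q}\leq\mu(B_\rho(p))\leq C\rho^{\Q},\qquad p\in M,\ 0<\rho\leq1 .
\end{equation}
As in \cite{EL}, we measure nodal sets with the Hausdorff measure $\HQ$ of this distance.

\begin{example}\label{ex:hom}
Let $\Gamma$ be a cocompact lattice in a connected Lie group $G$. The Haar measure and any left-invariant fields generating the Lie algebra define an analytic equiregular sub-Laplacian on $\Gamma\backslash G$, which we call left-invariant. If $G$ is a Carnot group and the $X_\nu$ form a basis of its first stratum, we call $\Gamma\backslash G$ a Carnot nilmanifold.
\end{example}

An example in \cite{EL}, built on the Heisenberg group, has nodal measure of order $\lambda$. This led the authors to single out
\begin{equation}\label{e:guess}
\HQ(Z_\varphi)\leq C\lambda^{r/2}
\end{equation}
as the best general upper bound one could hope for. In the analytic case, \eqref{e:guess} is also suggested by the tunneling estimate of Laurent and L\'eautaud \cite{LL}: a normalized eigenfunction has $L^2$ norm at least $ce^{-C\lambda^{r/2}}$ on any fixed nonempty open set. For analytic elliptic operators, the exponent in the tunneling estimate and the nodal measure have the same order.

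\subsection{Main results: failure of the Yau-type bound and the sharp exponent}
We set
$$
h_r=1+\frac12+\dots+\frac1r,\qquad \alpha_r=\frac r2\,h_r,\qquad \beta_r=\alpha_r-\frac{r-1}2 .
$$
Thus $\alpha_2=3/2$, $\beta_2=1$, $\alpha_3=11/4$ and $\beta_3=7/4$. We have $\alpha_r>r/2$ for $r\geq2$ and $\beta_r>r/2$ for $r\geq3$, and both exponents grow like $\frac r2\log r$. For a smooth function $f$ and $D>0$, we define its \textit{nodal set up to depth $D$} by
$$
Z_f^D=\{f=0,\ |\nabla f|\geq e^{-D}\}\subset Z_f .
$$

\begin{theorem}\label{t:lower}
Let $r\geq2$.
\begin{enumerate}
\item There is a left-invariant sub-Laplacian of step $r$ on a compact quotient of a solvable Lie group, with a sequence of normalized eigenfunctions $\varphi$ along which $\lambda\to+\infty$ and
$$
\HQ(Z_\varphi)\geq\lambda^{\alpha_r}(\log\lambda)^{-C}.
$$
\item There is a Carnot nilmanifold of step $r$ on which the same holds with $\beta_r$ in place of $\alpha_r$.
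\end{enumerate}
In both cases the lower bound holds for $Z^D_{\varphi-\gamma}$, with $D=\lambda^{r/2}$ and any level $|\gamma|\leq e^{-D}$.
\end{theorem}

So \eqref{e:guess} fails by a power of $\lambda$ for operators which are analytic and locally homogeneous. The failure already occurs at the depth $\lambda^{r/2}$ of the tunneling estimate. Our second result shows that, at this depth, both exponents are optimal.

\begin{theorem}\label{t:upper}
Let $\Delta$ be an analytic equiregular sub-Laplacian of step $r\geq2$. There exists $C>0$ such that for any normalized eigenfunction $\varphi$ with eigenvalue $\lambda\geq1$, any $D\geq\sqrt\lambda$ and any $\gamma\in\R$,
$$
\HQ(Z^D_{\varphi-\gamma})\leq CD^{h_r}.
$$
For at least half of the levels $\gamma\in[-e^{-D},e^{-D}]$, in the sense of Lebesgue measure, the whole set $Z_{\varphi-\gamma}$ satisfies this bound. On a Carnot nilmanifold, $D^{h_r}$ can be replaced by $D+\sqrt\lambda\,D^{h_r-1}$.
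\end{theorem}

For $D=\lambda^{r/2}$ these bounds are $C\lambda^{\alpha_r}$ and $C\lambda^{\beta_r}$. On Carnot nilmanifolds of low step, we can also bound the entire nodal set.

\begin{proposition}\label{p:low}
On a Carnot nilmanifold, any eigenfunction with eigenvalue $\lambda\geq1$ satisfies $\HQ(Z_\varphi)\leq C\lambda$ if $r=2$, and $\HQ(Z_\varphi)\leq C\lambda^3$ if $r=3$.
\end{proposition}

Hence \eqref{e:guess} holds on all Carnot nilmanifolds of step $r$ if and only if $r\leq2$.

\subsection{Nodal sets of infinite measure}
Nonzero solutions of elliptic equations with smooth coefficients have nodal sets of locally finite measure \cite{HS}, and the elliptic upper bounds quoted above come from quantitative forms of this fact. For analytic sub-Laplacians even the qualitative statement is false. In particular, no estimate valid for all local solutions can remove the restriction on the depth in Theorem \ref{t:upper}.

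\begin{theorem}\label{t:infinite}
There exist a Carnot group $G$ of dimension $7$ and step $4$, a smooth function $u\not\equiv0$ with $\Delta u=0$ on $G$, and a compact set $K\subset G$ such that $\HQ(Z_u\cap K)=+\infty$.
\end{theorem}

\subsection{Open questions}
\subsubsection{The deep part of the nodal set}
We do not bound $\HQ(Z_\varphi\setminus Z^D_\varphi)$ on a general closed analytic manifold. Is it always true that $\HQ(Z_\varphi)\leq C\lambda^{\alpha_r}$, or can an eigenfunction behave like the function of Theorem \ref{t:infinite}?

\subsubsection{Logarithms and dimension}
Is the logarithmic loss in Theorem \ref{t:lower} necessary? What is the smallest dimension in which \eqref{e:guess} fails for an analytic sub-Laplacian?

\subsection{Organization of the paper and new contributions}
Section \ref{s:tools} compares $\HQ$ with the number of zeros along horizontal curves.

Section \ref{s:lower} proves Theorem \ref{t:lower}, which is our main contribution. We periodize an eigenfunction on the group whose far tail is tiny but oscillates very fast. The region where it is not negligible lies in a long hyperbolic cross of small volume. For a lattice coming from a number field, this cross hardly meets its translates, so the tail remains visible in the quotient. Several ingredients are classical: admissible lattices \cite{Skr}, Simon's argument for the potential $x^2y^2$ \cite{Sim}, Agmon estimates \cite{Agm}, the Borel-Smale construction of Anosov automorphisms \cite{Sma}, and separation of variables on Sol-manifolds \cite{BDV}.

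Section \ref{s:upper} proves Theorem \ref{t:upper} and Proposition \ref{p:low}. Since analytic regularity can fail for subelliptic problems, both locally \cite{BG} and globally \cite{Chr}, we use a non-isotropic Gevrey estimate in the tradition of \cite{DZ,BT}, which we prove in full. We then count zeros by interpolation, as is done in \cite{Li} for elliptic equations.

Section \ref{s:infinite} proves Theorem \ref{t:infinite}. We superpose exponential solutions in the manner of \cite{BG}, for an operator designed to reduce to the heat equation in two complex variables.

Throughout, $c$ and $C$ are positive constants which may change from line to line.

\section{Sub-Riemannian tools}\label{s:tools}
The next two lemmas replace the Crofton formula. We write $e^{tX}$ for the flow of $X$. The curves $t\mapsto e^{tX_\nu}p$ have sR speed at most $1$.

\begin{lemma}\label{l:croft}
Let $M$ be as in Example \ref{ex:hom}, or a Carnot group, and let $X$ be one of the $X_\nu$. Let $E\subset M$ and let $n:M\to[0,+\infty)$ be measurable. Assume that for each $p$ there are at least $n(p)$ times $t\in[0,1]$ with $e^{tX}p\in E$. Then $\int n\,d\mu\leq C\HQ(E)$.
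\end{lemma}
\begin{proof}
We may assume that $\HQ(E)<\infty$. For $j\geq2$, cover $E$ by balls $B_{\rho_i}(p_i)$ with $0<\rho_i\leq1/j$ and $\sum_i\rho_i^{\Q-1}\leq C\HQ(E)+1/j$. Set $f_j=\sum_i\rho_i^{-1}\mathbf 1_{B_{2\rho_i}(p_i)}$. If $e^{t_0X}p\in E$, then for some $i$ we have $f_j(e^{tX}p)\geq1/\rho_i$ whenever $|t-t_0|<\rho_i$. Therefore
$$
\liminf_{j\to\infty}\int_{-1}^2f_j(e^{tX}p)\,dt\geq2n(p).
$$
The group is unimodular, so the flow preserves $\mu$. We conclude by integrating in $p$, using Fatou's lemma and \eqref{e:vol}.
\end{proof}

\begin{lemma}\label{l:converse}
Let $M$ be closed and equiregular, $f\in C^\infty(M)$ and $D>0$. Assume that each function $t\mapsto f(e^{tX_\nu}p)$ has at most $n$ zeros in $[-1,2]$ at which its derivative has modulus at least $e^{-D}/(2\sqrt m)$. Then $\HQ(Z_f^D)\leq Cn$, with $C$ independent of $f$ and $D$.
\end{lemma}
\begin{proof}
Let $q\in Z_f^D$ and choose $\nu$ with $|X_\nu f(q)|\geq|\nabla f(q)|/\sqrt m$. If $\rho$ is small enough, uniformly in $q$, then on $B_{5\sqrt m\rho}(q)$ we have
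$$
|\nabla f|\leq2|\nabla f(q)|,\qquad |X_\nu f|\geq|\nabla f(q)|/(2\sqrt m).
$$
For $p\in B_\rho(q)$ this gives $|f(p)|\leq2\rho|\nabla f(q)|$. Hence $p$ belongs to
$$
U_\nu=\bigcup_{|t|\leq4\sqrt m\rho}e^{tX_\nu}\big\{f=0,\ |X_\nu f|\geq e^{-D}/(2\sqrt m)\big\}.
$$
By assumption, $\int_0^1\mathbf 1_{U_\nu}(e^{tX_\nu}p)\,dt\leq Cn\rho$ for every $p\in M$. The flow has Jacobian bounded above and below for $t\in[0,1]$, so $\mu(U_\nu)\leq Cn\rho$. Thus the $\rho$-neighborhood of $Z_f^D$ has measure at most $Cn\rho$. By \eqref{e:vol}, a maximal $\rho$-separated subset of $Z_f^D$ has at most $Cn\rho^{1-\Q}$ points. We let $\rho\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:lower}}\label{s:lower}

\subsection{Two elementary lemmas}
A \textit{box} is a set of the form $\prod_i[-a_i,a_i]\subset\R^n$. A lattice $\Lambda\subset\R^n$ is \textit{admissible} if $|b_1\cdots b_n|\geq1$ for every nonzero $b\in\Lambda$. We write $|\cdot|$ for the Lebesgue measure of a set.

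\begin{lemma}\label{l:lattice}
If $\Lambda$ is admissible and $B,B'$ are boxes, then
$$
\sum_{b\in\Lambda\setminus\{0\}}|B\cap(B'-b)|\leq C_n|B|\,|B'| .
$$
\end{lemma}
\begin{proof}
Let $a_i,a_i'$ be the half-sides of $B,B'$. Only the vectors $b\in B+B'$ contribute. If $|B+B'|<1$, there is no nonzero such vector. Otherwise, cut $B+B'$ into at most $2|B+B'|$ slabs of volume less than $1$. By admissibility each slab contains at most one lattice point. So the sum has at most $C_n\prod_i(a_i+a_i')$ nonzero terms. Each is at most $2^n\prod_i\min(a_i,a_i')$, and $(a+a')\min(a,a')\leq2aa'$.
\end{proof}

\begin{lemma}\label{l:dominant}
Let $f(t)=a\cos(\omega t+\phi)+f_1(t)$, where $a>0$, $\omega\geq4\pi$ and $|f_1|+|f_1'|\leq a/4$. Then $f$ has at least $\omega/2\pi$ zeros in $[0,1]$, and $|f'|\geq a$ at each of them.
\end{lemma}
\begin{proof}
The function $f$ changes sign between consecutive extrema of the cosine, which gives at least $\omega/\pi-2$ zeros. At a zero, the cosine has modulus at most $1/4$, so $|f'|\geq3a\omega/4-a/4$.
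\end{proof}

\subsection{A Schr\"odinger operator and its ground state}
On $\R^r$ we consider
$$
\Pi(x)=x_1\cdots x_r,\qquad \mathcal V=\sum_{j=1}^r(\partial_j\Pi)^2,\qquad H_r=-\sum_{j=1}^r\partial_j^2+\mathcal V .
$$

\begin{lemma}\label{l:agmon}
For $r\geq2$, the operator $H_r$ has compact resolvent and its first eigenvalue $E$ is positive. Its positive ground state $\psi$, normalized by $\psi(0)=1$, satisfies
$$
\psi(x)\leq Ce^{-(|\Pi(x)|+|x|)/4}.
$$
\end{lemma}
\begin{proof}
We have $H_1\geq1$. Assume that $H_{r-1}\geq c$. Freeze $x_j$ and drop the terms $-\partial_j^2$ and $(\partial_j\Pi)^2$ from $H_r$. What remains is conjugate by a dilation to $|x_j|^{2/(r-1)}H_{r-1}$. Averaging over $j$ gives $H_r\geq c|x|^{2/(r-1)}$ as quadratic forms. By Rellich's theorem $H_r$ has compact resolvent, and then $E>0$. This closes the induction.

In particular $H_r\geq\frac12\mathcal V+c|x|^{2/(r-1)}$. Let $S=\frac12|\Pi|+|x|$ and $S_n=\min(S,n)$, so that $\sum_j(\partial_jS_n)^2\leq\frac12\mathcal V+2$. Agmon's identity
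$$
\big\langle(H_r-E)e^{S_n}\psi,e^{S_n}\psi\big\rangle=\int\sum_j(\partial_jS_n)^2e^{2S_n}\psi^2
$$
gives $\int(c|x|^{2/(r-1)}-E-2)e^{2S_n}\psi^2\leq0$. The first factor exceeds $1$ outside a fixed ball, so letting $n\to\infty$ we obtain $e^S\psi\in L^2$.

On the ball of center $x$ and radius $\rho=(1+|x|)^{1-r}$, the function $S$ varies by $O(1)$. Since $-\sum_j\partial_j^2\psi\leq E\psi$, the local bound for subsolutions gives $\psi(x)\leq C\rho^{-r/2}e^{-S(x)}\leq Ce^{-S(x)/2}$.
\end{proof}

The harmonic number $h_r$ comes from the following lower bound.

\begin{lemma}\label{l:harnack}
There is $C_0\geq1$ with the following property. For any $T\geq1$ there are $0<R_1\leq\dots\leq R_r\leq T$ such that
$$
R_1\cdots R_r=T,\qquad R_2\cdots R_r=T^{h_r-1},\qquad \psi\geq e^{-C_0T}\ \text{ on }\ \prod_i[0,R_i].
$$
\end{lemma}
\begin{proof}
Set $R_i=T^{1-h_r+h_{i-1}}$ for $2\leq i\leq r$, and $R_1=R_2$. We have $R_r=T^{1-1/r}$ and $R_{i+1}=T^{1/i}R_i$ for $2\leq i<r$. A downward induction gives
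\begin{equation}\label{e:R}
R_i\cdots R_r=(T/R_i)^{i-1},\qquad 2\leq i\leq r.
\end{equation}
The case $i=2$ yields the two identities of the lemma.

Join $0$ to a point of $\prod_i[0,R_i]$ by $r$ segments, moving first $x_r$, then $x_{r-1}$, and so on. Consider the segment along which $x_i$ moves, and let $\rho=R_i/T\leq1$. Within distance $2\rho$ of this segment,
$$
|x_j|\leq3\rho\quad(j<i),\qquad |x_j|\leq3R_j\quad(j\geq i).
$$
If $i\geq2$, each of these bounds is at least $\rho$, and their product is $3^r$ by \eqref{e:R}. If $i=1$, each is at least $R_1=T\rho$, and their product is $3^rT$. In both cases $|\partial_j\Pi|\leq3^r/\rho$ for all $j$, hence $\rho^2|\mathcal V-E|\leq C$. By Harnack's inequality, $\psi$ changes by a bounded factor over each piece of the segment of length $\rho$. There are at most $T+1$ such pieces.
\end{proof}

We now rescale. Let $\tau\in2\pi\N$ be large, and set
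$$
\eta=(\log\tau)^{-r-1},\qquad T=\eta\tau,\qquad \psi_\tau(x)=\psi(\tau^{1/r}x),\qquad \omega(x)=\tau\,\partial_1\Pi(x).
$$
Then $(-\sum_j\partial_j^2+\tau^2\mathcal V)\psi_\tau=E\tau^{2/r}\psi_\tau$. Let $K\geq1$ be a constant depending only on $r$, to be chosen later. We define
$$
\mathcal R=\tau^{-1/r}\prod_i[R_i/2,R_i],\qquad \mathcal B=\{x:\ |\Pi(x)|\leq K\eta,\ |x|\leq\tau\}.
$$
The set $\mathcal R$ has volume $2^{-r}\eta$, lies in a box of volume $2^r\eta$, and is contained in $\mathcal B$. By Lemma \ref{l:harnack},
\begin{equation}\label{e:onR}
\psi_\tau\geq e^{-C_0T},\qquad \omega\geq2^{-r}\tau^{1/r}T^{h_r-1},\qquad \Pi\geq2^{-r}\eta\qquad\text{on }\mathcal R .
\end{equation}
By Lemma \ref{l:agmon}, the function $g=(1+|\omega|)\psi_\tau$ is at most $C\tau e^{-(\tau|\Pi|+|x|)/5}$. Since $KT\leq\tau$ for large $\tau$, we get
\begin{equation}\label{e:g}
g\leq C\tau e^{-|x|/10}\ \text{ on }\R^r,\qquad g\leq C\tau e^{-KT/10}e^{-|x|/10}\ \text{ outside }\mathcal B .
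\end{equation}
Finally,
\begin{equation}\label{e:cover}
\mathcal B\text{ is covered by boxes of total volume at most }C/\log\tau .
\end{equation}
Indeed, for $x\in\mathcal B$ let $a_i$ be the least element of $2^{\Z}$ with $a_i\geq\max(|x_i|,\tau^{-r})$. Then $\prod_ia_i\leq2^r\max(K\eta,\tau^{-1})=2^rK\eta$, and there are only $O((\log\tau)^r)$ possible choices of $(a_i)$.

\subsection{The Carnot nilmanifold}\label{s:nil}
We first prove Point 2. Take a totally real number field $F$ of degree $r$, for instance a subfield of $\mathbb Q(\cos(2\pi/p))$ with $p\equiv1\bmod 2r$ prime. Its $r$ real embeddings map its ring of integers onto a lattice $\Lambda\subset\R^r$. On $\Lambda$ the polynomial $\Pi$ is the field norm. Hence $\Lambda$ is admissible, and $\Pi$ has integer coefficients in the linear coordinates given by a basis of $\Lambda$. All integrality statements below refer to these coordinates.

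Let $V$ be the span of the derivatives of $\Pi$ of order at least $1$. Differentiating along the basis of $\Lambda$, we see that the elements of $V$ with integer coefficients form a lattice $V(\Z)$ in $V$. We endow $G=\R^r\times V$ with the law
\begin{equation}\label{e:law}
(b,P)\cdot(x,\theta)=\big(b+x,\ P+\theta(\cdot+b)\big).
\end{equation}
The Lebesgue measure is a Haar measure, and $\Gamma=\Lambda\times V(\Z)$ is a cocompact lattice. The left-invariant fields are spanned by $X_j=\partial_{x_j}$ and by the commuting fields $Y_P$, $P\in V$, with flows
$$
(x,\theta)\mapsto(x,\theta+tP(\cdot+x)).
$$
We have $[X_j,Y_P]=Y_{\partial_jP}$. So $G$ is a Carnot group of step $r$, whose first stratum has the basis $X_j$, $Y_j:=Y_{\partial_j\Pi}$, $1\leq j\leq r$. Its dilations are $\delta_s(x,\theta)=(sx,s^r\theta(\cdot/s))$. We set $\Delta_G=\sum_j(X_j^2+Y_j^2)$.

The field $Y_j$ maps the function $\theta(0)$ to $\partial_j\Pi(x)$. Therefore $f(x,\theta)=\psi_\tau(x)\cos(\tau\theta(0))$ satisfies $-\Delta_Gf=\lambda f$ with $\lambda=E\tau^{2/r}$. As $\tau\in2\pi\N$, it is invariant under left translation by $\{0\}\times V(\Z)$. Summing its left translates over the coset representatives $(b,0)$, we obtain the $\Gamma$-invariant function
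\begin{equation}\label{e:theta}
\Theta(x,\theta)=\sum_{b\in\Lambda}\psi_\tau(x+b)\cos(\tau\theta(b)).
\end{equation}
By Lemma \ref{l:agmon}, the series converges locally uniformly and $|\Theta|\leq C$ uniformly in $\tau$. Thus $-\Delta_G\Theta=\lambda\Theta$ in the sense of distributions, and $\Theta$ is smooth by hypoellipticity. Along the flow of $Y_1$ the amplitudes in \eqref{e:theta} are constant, and the phase of index $b$ moves with constant speed $\omega(x+b)$.

Take $K=20C_0$ and consider
$$
\mathcal G=\{x\in\mathcal R:\ x+b\notin\mathcal B\text{ for all }b\in\Lambda\setminus\{0\}\}.
$$
Lemma \ref{l:lattice} and \eqref{e:cover} give $|\mathcal R\setminus\mathcal G|\leq C\eta/\log\tau$, so $|\mathcal G|\geq c\eta$. Since $\mathcal G\subset\mathcal B$, distinct points of $\mathcal G$ are distinct modulo $\Lambda$. The image of $\mathcal G\times V$ in $\Gamma\backslash G$ therefore has measure at least $c\eta$.

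Let $x\in\mathcal G$ and $a=\psi_\tau(x)$. By \eqref{e:onR} and \eqref{e:g}, for large $\tau$,
$$
\sum_{b\neq0}g(x+b)\leq C\tau e^{-2C_0T}\leq a/8 .
$$
In particular $\Theta\not\equiv0$, and we set $\varphi=\Theta/\|\Theta\|_{L^2}$. Now $D=\lambda^{r/2}$ is comparable to $\tau$, whereas $T=o(\tau)$. So $\|\Theta\|_{L^2}\,e^{-D}\leq a/8$ for large $\tau$.

For $|\gamma|\leq e^{-D}$, we can thus apply Lemma \ref{l:dominant} to $\Theta-\gamma\|\Theta\|_{L^2}$ along the orbit of $Y_1$ through $(x,\theta)$, for any $\theta$. In unit time this orbit meets $Z^D_{\varphi-\gamma}$ at least $\omega(x)/2\pi$ times. Lemma \ref{l:croft} and \eqref{e:onR} give
$$
\HQ(Z^D_{\varphi-\gamma})\geq c\,\eta\,\tau^{1/r}T^{h_r-1}\geq c\,\eta^{h_r}\lambda^{\beta_r}.
$$
This proves Point 2.

\subsection{End of the proof of Theorem \ref{t:lower}}
To prove Point 1, we add a horizontal variable $y$ which acts by dilations. The dependence of the eigenfunction on $y$ is described by the next lemma.

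\begin{lemma}\label{l:mathieu}
Let $v$ be the ground state of $-\partial_y^2+2\sigma^2\cosh2y$ on $\R$, with $v(0)=1$, and let $\lambda$ be its eigenvalue. For large $\sigma$ we have $2\sigma^2\leq\lambda\leq3\sigma^2$ and
$$
\exp(-C\sigma e^{|y|})\leq v(y)\leq1\quad(y\in\R),\qquad v(y)\leq\exp(-\sigma e^{|y|}/4)\quad(|y|\geq2),
$$
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $q(y)=2\sigma^2\cosh2y$. The bounds on $\lambda$ follow from $q\geq2\sigma^2$ and from the Rayleigh quotient of a fixed function supported in $\{\cosh2y\leq5/4\}$. The function $v$ is even and positive. On $[0,\infty)$ it is first concave, then convex and tending to $0$, so it decreases. Hence $w=-v'/v$ is nonnegative there, and $w'=w^2-(q-\lambda)$. We claim that
$$
\sqrt{(q(y)-\lambda)_+}\leq w(y)\leq1+\sqrt{q(y+1)},\qquad y\geq0.
$$
If the first inequality failed at $y$, then $w'$ would stay below a negative constant after $y$ until $w$ became negative. If the second failed, then $\tilde w=w-\sqrt{q(y+1)}$ would satisfy $\tilde w(y)>1$ and $\tilde w'\geq\tilde w^2$ on $[y,y+1]$, and would blow up. It remains to integrate, using $q(y)-\lambda\geq\sigma^2e^{2y}/2$ for $y\geq1$.
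\end{proof}

Let $G$ be the group \eqref{e:law}. The solvable group $G'=\R\times G\times G$ has the law
$$
(s,g^+,g^-)\cdot(y,p^+,p^-)=\big(s+y,\ g^+\cdot\delta_{e^s}p^+,\ g^-\cdot\delta_{e^{-s}}p^-\big).
$$
The Lebesgue measure is bi-invariant. Superscripts $\pm$ refer to the two copies of $G$. As horizontal fields we take the left-invariant fields $\partial_y$, $e^{\pm y}X_j^\pm$, $e^{\pm y}Y_j^\pm$. Brackets with $\partial_y$ create no new direction, so the step is $r$, and
$$
\Delta=\partial_y^2+e^{2y}\Delta_G^++e^{-2y}\Delta_G^- .
$$
Take $v$ and $\lambda$ from Lemma \ref{l:mathieu} with $\sigma^2=E\tau^{2/r}$. Then $\lambda^{r/2}$ is comparable to $\tau$, and
$$
f=v(y)\,\psi_\tau(x^+)\,\psi_\tau(x^-)\cos\big(\tau\theta^+(0)+\tau\theta^-(0)\big)
$$
satisfies $-\Delta f=\lambda f$. Let $I=[y_0,y_0+1]$, where $e^{y_0}=T\tau^{-1/r}$. For large $\tau$ we have $I\subset[0,\log\tau]$. By Lemma \ref{l:mathieu} and \eqref{e:onR}, there is $C_1\geq1$, depending only on $r$, such that for $y\in I$ and $x=(x^+,x^-)\in\mathcal R\times\mathcal R$,
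\begin{equation}\label{e:main}
a:=v(y)\psi_\tau(x^+)\psi_\tau(x^-)\geq e^{-C_1T},\qquad e^y\omega(x^+)\geq2^{-r}T^{h_r}.
\end{equation}
We now take $K=20C_1$.

\medskip
\noindent\underline{The lattice.} Choose a prime $d$ with $\sqrt d\notin F$. Let $\mathcal O=\Z[\sqrt d]$, and denote by a bar the conjugation $\sqrt d\mapsto-\sqrt d$. Pell's equation provides a unit $e^\ell\in\mathcal O$ with conjugate $e^{-\ell}$. Replacing it by a power, we may assume that
\begin{equation}\label{e:ell}
\ell>1,\qquad 2^{-r}e^{r\ell}>K .
\end{equation}
Let $G(\mathcal O)$ be the subgroup of all $(b,P)\in G$ whose coordinates and coefficients lie in $\mathcal O$. Conjugation is an automorphism of $G(\mathcal O)$, because $V$ is defined over $\mathbb Q$ and \eqref{e:law} has integer coefficients. The dilations $\delta_{e^{\pm\ell}}$ preserve $G(\mathcal O)$ and are exchanged by conjugation. Therefore
$$
\Gamma'=\{(k\ell,g,\bar g):\ k\in\Z,\ g\in G(\mathcal O)\}
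$$
is a subgroup of $G'$, and it does not depend on $\tau$. The pairs $(b,\bar b)$ form a lattice $\Lambda'\subset\R^{2r}$, and the pairs $(P,\bar P)$ form a lattice $V'\subset V\times V$. Hence $\Gamma'$ is discrete and cocompact. The coordinates of a vector of $\Lambda'$ are the images of an algebraic integer of $F(\sqrt d)$ under the $2r$ embeddings of this field. So $\Lambda'$ is admissible.

\medskip
\noindent\underline{The eigenfunction.} Since $P(0)+\bar P(0)\in\Z$, the function $f$ is invariant under left translation by $V'$. Let $A(x^+,x^-)=(e^\ell x^+,e^{-\ell}x^-)$. Summing the left translates of $f$ over $V'\backslash\Gamma'$ gives
\begin{equation}\label{e:poincare}
\Theta=\sum_{k\in\Z,\ b\in\Lambda'}v(y+k\ell)\,\psi_\tau(z^+_{k,b})\,\psi_\tau(z^-_{k,b})\cos\phi_{k,b},\qquad z_{k,b}=A^kx+b,
\end{equation}
where $\phi_{k,b}$ is linear in $(\theta^+,\theta^-)$. By Lemmas \ref{l:agmon} and \ref{l:mathieu}, the series converges locally uniformly and $|\Theta|\leq C$. So $\Theta$ is a smooth solution of $-\Delta\Theta=\lambda\Theta$ on $\Gamma'\backslash G'$. Along the flow of $e^yY_1^+$ the amplitudes are constant. By left-invariance, $\phi_{k,b}$ moves with constant speed $e^{y+k\ell}\omega(z^+_{k,b})$.

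\medskip
\noindent\underline{The dominant term.} Let $\mathcal G'$ be the set of $x\in\mathcal R\times\mathcal R$ such that
$$
z_{k,b}\notin\mathcal B\times\mathcal B\qquad\text{whenever }(k,b)\neq(0,0)\text{ and }|k|\leq2\log\tau .
$$
For $b=0$ this condition is automatic: by \eqref{e:onR} and \eqref{e:ell}, one of the two numbers $\Pi(z^\pm_{k,0})$ exceeds $K\eta$. For $b\neq0$, note that $A^k$ preserves volume and maps boxes to boxes. By Lemma \ref{l:lattice} and \eqref{e:cover}, each $k$ excludes a set of volume at most $C\eta^2/(\log\tau)^2$. Summing over $k$, we find that $|\mathcal G'|\geq c\eta^2$.

Distinct points of $\mathcal G'$ are distinct modulo $\Lambda'$, and $I$ is shorter than $\ell$. So the image of $\{y\in I,\ x\in\mathcal G'\}$ in $\Gamma'\backslash G'$ has measure at least $c\eta^2$.

Fix $y\in I$ and $x\in\mathcal G'$. The modulus of the term $(k,b)$ of \eqref{e:poincare}, plus that of its derivative along $e^yY_1^+$, is at most
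$$
e^{|y+k\ell|}\,v(y+k\ell)\,g(z^+_{k,b})\,g(z^-_{k,b}).
$$
By \eqref{e:g}, the sum of these quantities over $(k,b)\neq(0,0)$ with $|k|\leq2\log\tau$ is at most $\tau^Ce^{-2C_1T}$. If $|k|>2\log\tau$, then $|y+k\ell|\geq|k|/2$. By Lemma \ref{l:mathieu} and \eqref{e:g}, those terms contribute at most
$$
C\tau^2\sum_{|k|>2\log\tau}\exp(-e^{|k|/2})\leq C\tau^2e^{-\tau}.
$$
By \eqref{e:main}, the total is at most $a/8$ for large $\tau$.

As in Section \ref{s:nil}, we have $\Theta\not\equiv0$ and $\|\Theta\|_{L^2}\,e^{-D}\leq a/8$. Set $\varphi=\Theta/\|\Theta\|_{L^2}$. For $|\gamma|\leq e^{-D}$, Lemmas \ref{l:dominant} and \ref{l:croft} together with \eqref{e:main} give
$$
\HQ(Z^D_{\varphi-\gamma})\geq c\,\eta^2\,T^{h_r}\geq c\,\eta^{h_r+2}\lambda^{\alpha_r}.
$$
Theorem \ref{t:lower} is proved.

\begin{remark}
The Riemannian measure of these nodal sets is even larger. For the constant polynomial $P=1$, the left-invariant field $e^{ry}Y_P^+$ moves the dominant phase with speed $\tau e^{ry}\geq T^r$. Counting sign changes, and applying Lemma \ref{l:croft} to a left-invariant Riemannian metric, we get $\mathscr H^{N-1}_{\rm Riem}(Z_\varphi)\geq\lambda^{r^2/2}(\log\lambda)^{-C}$.
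\end{remark}

\section{Proof of Theorem \ref{t:upper} and Proposition \ref{p:low}}\label{s:upper}

\subsection{High-order derivatives of eigenfunctions}
We treat together the general case and the Carnot case, in which $M$ is a Carnot nilmanifold. Fix a normalized eigenfunction $\varphi$ with $\lambda\geq1$, and an integer $k\geq\sqrt\lambda$. Let $\kappa=k$ in the general case and $\kappa=\sqrt\lambda$ in the Carnot case. We set
$$
\kappa_j=\kappa\,k^{h_r-h_j},\qquad w_j=\kappa_j^{\,j},\qquad 1\leq j\leq r.
$$
For $j>r$ we set $w_j=w_r$ in the general case and $w_j=0$ in the Carnot case. The $\kappa_j$ are nonincreasing, and $kw_{j+1}=\kappa_jw_j$ for $j<r$. It follows that, for $1\leq l\leq r$,
\begin{equation}\label{e:w}
kw_{j+1}\leq\kappa_lw_j\quad(j\geq l),\qquad kw_{j+l}\leq w_jw_l\quad(j\geq1).
\end{equation}
For the second inequality, we may assume by symmetry that $l\leq j$, and we then apply the first one $l$ times.

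A \textit{letter of weight} $j\leq r$ is an iterated bracket of length $j$ of the $X_\nu$. In the general case we add a second copy of each bracket of length less than $r$ and give it weight $r$, so that the letters of weight $r$ span $TM$. A \textit{word} is a product $W=Z_1\cdots Z_n$ of $n\leq k$ letters. If the letters have weights $j_1,\dots,j_n$, we set
$$
a(W)=A^nw_{j_1}\cdots w_{j_n},
$$
where $A$ is a large constant. The empty word has $a=1$.

\begin{lemma}\label{l:words}
If $A$ is large enough, independently of $\varphi$ and $k$, then $\|W\varphi\|_{L^2}\leq a(W)$ for every word $W$.
\end{lemma}
\begin{proof}
In this proof the constants do not depend on $A$, $k$ or $\varphi$. Let $\|f\|_p$ be the sum of the norms $\|X_{\nu_1}\cdots X_{\nu_n}f\|_{L^2}$ over all products with $0\leq n\leq p$. We use
\begin{equation}\label{e:RS}
\|f\|_1^2\leq C\|f\|_0(\|\Delta f\|_0+\|f\|_0),\qquad \|f\|_{p+2}\leq C_p(\|\Delta f\|_p+\|f\|_{p+1}).
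\end{equation}
The first inequality is an integration by parts. The second is the maximal estimate of Rothschild and Stein \cite[Theorem 16]{RS}.

Fix $1\leq i\leq r$. Let $\mathcal W_i$ be the finite set of words whose letters all have weight at least $i$, and let
$$
M_p=\max_{W\in\mathcal W_i}\|W\varphi\|_p/a(W).
$$
We show that the maximum $M_0$ is attained at a word with no letter of weight $i$. Applied for $i=1,\dots,r$, this reduces the lemma to the empty word.

\medskip
\noindent\underline{Step 1: commutators.} Let $Z_0,\dots,Z_q$ be letters of total weight $s$, with $q\geq1$. Then
\begin{equation}\label{e:bracket}
[Z_1,[\dots,[Z_q,Z_0]\dots]]=\sum_Zc_ZZ,\qquad \sum_Z\|c_Z\|_{C^r}\leq C^qq!,
\end{equation}
where $Z$ runs over the letters of weight $\min(s,r)$. For $s\leq r$ this follows from the Jacobi identity. For $s>r$ the bracket vanishes in the Carnot case. In the general case it has $C^r$ norm at most $C^qq!$, by Cauchy's estimates on $q$ nested complex neighborhoods of each chart. We then expand it in the letters of weight $r$ with a fixed partition of unity.

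We write $O(\vartheta)$ for an operator $\sum_{W\in\mathcal W_i}c_WW$ with $\sum\|c_W\|_{C^r}a(W)\leq C\vartheta$. Let $W=Z_1\cdots Z_n\in\mathcal W_i$, and let $Z_0$ be any letter, of weight $j$. By the Leibniz rule,
$$
[W,Z_0]=\sum_{\emptyset\neq J\subset\{1,\dots,n\}}\Big(\Big(\prod_{s\in J}{\rm ad}\,Z_s\Big)Z_0\Big)\prod_{s\notin J}Z_s,
$$
the products being taken in increasing order. Suppose that $J$ has $q$ elements and that one of its letters has weight $l$. By \eqref{e:bracket} and \eqref{e:w}, the term of index $J$ is a combination of words $W'\in\mathcal W_i$, no longer than $W$, with
$$
a(W')\leq(Ak)^{1-q}\,\frac{w_{j+l}}{w_l}\,a(W).
$$
There are at most $k^q/q!$ such sets $J$, and $\sum_{q\geq1}(Ck)^q(Ak)^{1-q}\leq2Ck$ if $A\geq2C$. Since $l\geq i$, another use of \eqref{e:w} gives
\begin{equation}\label{e:comm}
[W,X_\nu]=O(\kappa_ia(W)),\qquad [W,Z_0]=O(w_ja(W)).
\end{equation}

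\noindent\underline{Step 2: the equation.} Write $\Delta=\sum_\nu(X_\nu^2+b_\nu X_\nu)$. In the Carnot case $b_\nu=0$. In the general case $\|Z_1\cdots Z_qb_\nu\|_{C^r}\leq C^qq!$ and all $w_j\geq k$, so the Leibniz rule gives $[W,b_\nu]=O(a(W))$. We have
$$
[W,X_\nu^2+b_\nu X_\nu]=(X_\nu+b_\nu)[W,X_\nu]+\big([W,X_\nu]+[W,b_\nu]\big)X_\nu .
$$
We move the last factor $X_\nu$ to the left of the words, using \eqref{e:comm} again. Then $[W,\Delta]$ becomes a sum of terms $cX_\nu W'$ and $cW'$ with $W'\in\mathcal W_i$. The sum of the numbers $\|c\|_{C^{r-1}}a(W')$ is at most $C\kappa_ia(W)$ for the first type, and at most $C\kappa_i^2a(W)$ for the second. Since $\lambda\leq\kappa_i^2$, we obtain
$$
\|\Delta W\varphi\|_p\leq C(\kappa_iM_{p+1}+\kappa_i^2M_p)\,a(W),\qquad 0\leq p<r.
$$
Now \eqref{e:RS} gives $M_1^2\leq CM_0(\kappa_iM_1+\kappa_i^2M_0)$ and $M_{p+2}\leq C(\kappa_iM_{p+1}+\kappa_i^2M_p)$. Hence $M_p\leq C\kappa_i^pM_0$ for $p\leq r$. In particular $M_i\leq Cw_iM_0$.

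\medskip
\noindent\underline{Step 3: conclusion.} Suppose that $W=W_1ZW_2\in\mathcal W_i$, where $Z$ has weight $i$. Then $W=ZW_1W_2+[W_1,Z]W_2$, and $Z$ is a bracket of length at most $i$. By Step 2 and \eqref{e:comm},
$$
\|W\varphi\|_0\leq C(M_i+w_iM_0)\,a(W_1W_2)\leq\frac CA\,M_0\,a(W).
$$
If $A>C$, the maximum $M_0\geq1$ is therefore not attained at $W$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:upper}}
Let $n=\lceil D\rceil+n_0$, where $n_0$ is a large fixed integer. We apply Lemma \ref{l:words} with $k=n+N$, and we set $B=Aw_1$. The letters span $TM$ and all $w_j\leq k^C$. So the Sobolev embedding gives
$$
\|X_\nu^n\varphi\|_{L^\infty}\leq k^CB^n .
$$
Let $f(t)=\varphi(e^{tX_\nu}p)-\gamma$, and let $I$ be an interval of length $e^{-3}n/B$. If $f$ has at least $n$ zeros in $I$, then $f'$ has at least $n-1$. The remainder formula for Lagrange interpolation then shows that, on $I$,
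$$
|f'|\leq\frac{|I|^{n-1}}{(n-1)!}\,k^CB^n\leq k^CB\,e^{3-2n}<\frac{e^{-D}}{2\sqrt m},
$$
provided that $n_0$ is large enough. In all cases, $I$ contains fewer than $n$ zeros at which $|f'|\geq e^{-D}/(2\sqrt m)$. So $[-1,2]$ contains at most $C(B+n)$ such zeros, and Lemma \ref{l:converse} gives
$$
\HQ(Z^D_{\varphi-\gamma})\leq C(B+n).
$$
We have $n\leq CD$. Moreover $B\leq CD^{h_r}$ in general, and $B\leq C\sqrt\lambda\,D^{h_r-1}$ in the Carnot case. This proves the bounds for $Z^D_{\varphi-\gamma}$.

It remains to treat the set $S=\{|\nabla\varphi|\leq\e\}$, where $\e=e^{-D}$. By \eqref{e:vol}, we can cover $S$ by at most $Cj^{\Q}$ balls of radius $1/j$ centered in $S$. For large $j$, the image of each ball under $\varphi$ is an interval of length at most $4\e/j$. Let $N_j(\gamma)$ be the number of these balls which meet $Z_{\varphi-\gamma}$. Then
$$
\int_\R j^{1-\Q}N_j(\gamma)\,d\gamma\leq C\e,\qquad \HQ(S\cap Z_{\varphi-\gamma})\leq C\liminf_{j\to\infty}j^{1-\Q}N_j(\gamma).
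$$
By Fatou's lemma and Markov's inequality, $\HQ(S\cap Z_{\varphi-\gamma})\leq C$ outside a set of levels of measure at most $\e$. Theorem \ref{t:upper} follows.

\subsection{Proof of Proposition \ref{p:low}}
Let $k_*=\lambda$ if $r=2$, and $k_*=\lambda^3$ if $r=3$. In the Carnot case the numbers $w_j$ are
$$
(\lambda^{1/2}k^{1/2},\ \lambda)\quad\text{if }r=2,\qquad(\lambda^{1/2}k^{5/6},\ \lambda k^{2/3},\ \lambda^{3/2})\quad\text{if }r=3.
$$
They are all at most $k$ when $k\geq k_*$. Normalize $\varphi$ and take $k=n+N+\lceil k_*\rceil$. For any product $W$ of $n$ letters, Lemma \ref{l:words} and the Sobolev embedding give
$$
\|W\varphi\|_{L^\infty}\leq C(Ak)^{n+N}\leq C^{n+1}n!\,e^{k_*}.
$$
So in exponential coordinates centered at any point, $\varphi$ extends holomorphically to a complex ball of fixed radius, where it is bounded by $Ce^{k_*}$.

We now argue as Donnelly and Fefferman do. Since $\max|\varphi|\geq c$, the two-constants theorem along a chain of charts gives $\max|\varphi|\geq e^{-Ck_*}$ on every real ball of a fixed small radius. We then use the following result of \cite[Section 6]{DF}. If a nonzero function is holomorphic for $|z|<2$, real at real points, and bounded by $e^L$ times its maximum on the real ball of radius $1/5$, with $L\geq1$, then its real zeros in the ball of radius $1/20$ have Euclidean hypersurface measure at most $CL$. Covering $M$ by finitely many rescaled charts, we get $\mathscr H^{N-1}_{\rm Riem}(Z_\varphi)\leq Ck_*$.

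Finally, $\HQ\leq C\mathscr H^{N-1}_{\rm Riem}$. Indeed, by \eqref{e:vol} and a comparison of volumes, a Riemannian ball of radius $\rho$ is covered by $C\rho^{N-\Q}$ sR balls of radius $\rho$.

\section{Proof of Theorem \ref{t:infinite}}\label{s:infinite}
We start on $\R^4$, with coordinates $(x,y,t,s)$, and consider
$$
L=\partial_x^2+\partial_y^2+Y^2,\qquad Y=\frac{x^3}3\,\partial_t+y\,\partial_s,\qquad \zeta=\frac{x^4}{12}+it,\qquad w=s-ixy .
$$
The fields $(\partial_x,\partial_y,Y)$ map $\zeta$ to $\frac{x^3}3(1,0,i)$ and $w$ to $(-iy,-ix,y)$. Moreover $L\zeta=x^2$ and $Lw=0$. So for any holomorphic function $f$,
$$
L\big(f(\zeta,w)\big)=x^2\,(\partial_\zeta f-\partial_w^2f)(\zeta,w).
$$
In particular $Le^{\zeta p^2-wp}=0$ for every complex number $p$. Using the principal branch of $p^{3/4}$, we define
$$
\Phi(p)=\zeta p^2-wp-p^{3/4},\qquad U=\int_\R e^{\Phi(i\xi)}\,d\xi .
$$
By Young's inequality,
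$$
{\rm Re}\,\Phi(i\xi)=-\frac{x^4\xi^2}{12}-xy\xi-\cos\Big(\frac{3\pi}8\Big)|\xi|^{3/4}\leq C|y|^{4/3}|\xi|^{2/3}-c|\xi|^{3/4}.
$$
Since $2/3<3/4$, the integral and all its derivatives converge locally uniformly. Hence $U\in C^\infty(\R^4)$ and $LU=0$.

\begin{lemma}\label{l:saddle}
Let $t_0>0$ be small enough. In the region
$$
0<t<t_0,\qquad x>0,\qquad t\leq x^4/12\leq2t,\qquad |y|\leq1,\qquad 1\leq s\leq2,
$$
the function $U$ does not vanish, and it has a continuous argument of the form
$$
\frac{s^2t}{4|\zeta|^2}+O(t^{-3/4}).
$$
\end{lemma}
\begin{proof}
In this region $|\zeta|$ is comparable to $t$, $|\arg\zeta|\leq\pi/4$ and $w=s+O(t^{1/4})$. So $p_0=w/(2\zeta)$ satisfies $c/t\leq{\rm Re}\,p_0\leq|p_0|\leq C/t$. The equation $\Phi'(p)=0$ reads
$$
p=p_0+\frac3{8\zeta}\,p^{-1/4}.
$$
For small $t$, the right-hand side is a contraction of the disc $|p-p_0|\leq\frac12{\rm Re}\,p_0$. Its fixed point $p_1=p_0+O(t^{-3/4})$ depends continuously on $(x,y,t,s)$, and
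$$
\Phi(p_1)=-\frac{w^2}{4\zeta}+\zeta(p_1-p_0)^2-p_1^{3/4}=-\frac{s^2}{4\zeta}+O(t^{-3/4}).
$$
Since ${\rm Re}\,\zeta>0$, the function $e^\Phi$ has Gaussian decay in the strip $0\leq{\rm Re}\,p\leq{\rm Re}\,p_1$. We may thus move the contour to $p_1+i\R$. On this line $\Phi''=2\zeta+O(t^{5/4})$, so
$$
\Phi(p_1+i\xi)=\Phi(p_1)-\zeta\xi^2+O(t^{5/4}\xi^2),\qquad\xi\in\R .
$$
As ${\rm Re}\,\zeta\geq t$, integrating gives $U=\sqrt{\pi/\zeta}\;e^{\Phi(p_1)}\big(1+O(t^{1/4})\big)$. Hence $U$ has a continuous argument ${\rm Im}\,\Phi(p_1)+O(1)$.
\end{proof}

When $x^4/12$ goes from $t$ to $2t$, the main term in Lemma \ref{l:saddle} goes from $s^2/(8t)$ to $s^2/(20t)$. After decreasing $t_0$, we conclude that
\begin{equation}\label{e:zeros}
x\mapsto{\rm Re}\,U(x,y,t,s)\ \text{ has at least }c/t\text{ zeros in }[0,1/2]
\end{equation}
for all $0<t<t_0$, $|y|\leq1$ and $1\leq s\leq2$. The lemma also shows that ${\rm Re}\,U\not\equiv0$.

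We now lift $L$ to a group. Let $V$ be the $5$-dimensional space spanned by the $\R^2$-valued polynomial $P(x,y)=(x^3/3,y)$ and its derivatives. Endow $G=\R^2\times V$ with the law \eqref{e:law}. This is a Carnot group of dimension $7$ and step $4$, with first stratum spanned by $\partial_x$, $\partial_y$ and $Y_P$. The surjective map
$$
\pi:G\to\R^4,\qquad\pi(x,y,\theta)=(x,y,\theta(0))
$$
sends these fields to $\partial_x$, $\partial_y$ and $Y$. So $u={\rm Re}\,U\circ\pi$ is a nonzero smooth solution of $\Delta u=0$ on $G$.

Complete $(t,s)=\theta(0)$ to linear coordinates $(t,s,z)\in\R^2\times\R^3$ on $V$. Define $n=c/t$ on the bounded set
$$
-1/2\leq x\leq0,\qquad|y|\leq1,\qquad0<t<t_0,\qquad1\leq s\leq2,\qquad z\in[0,1]^3,
$$
and $n=0$ elsewhere. For times in $[0,1]$, the orbits of $\partial_x$ issued from this set stay in a compact set $K$. By \eqref{e:zeros} they meet $Z_u\cap K$ at least $n$ times. Lemma \ref{l:croft} gives
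$$
\HQ(Z_u\cap K)\geq c\int_0^{t_0}\frac{dt}t=+\infty,
$$
which proves Theorem \ref{t:infinite}.

\end{document}
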